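\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{definition}
\newtheorem{para}{}[section]

\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\khar}{char}
\newcommand{\HM}{\mathrm{H}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nBr}{{}_{n}\mathrm{Br}}
\newcommand{\nH}{{}_{n}\mathrm{H}}
\newcommand{\MK}[1]{\mathrm{K}^{M}_{#1}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Kummer covers and the Brauer group of a product]
{On Kummer covers and the Brauer group of a product with a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let~$T$ be a form of a torus over a field~$F$, and $n\geq 2$ an integer
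which is invertible in~$F$. Gille and Semenov have found conditions on
a regular $F$-scheme~$X$ under which the cohomological Brauer groups
of~$T$ and $X\times_{F}T$ have the same $n$-torsion. We give a short
proof of their theorem. A single Galois cover of~$T$ splits all
$n$-torsion classes on both schemes, and this identifies the two groups
with the $n$-torsion of one and the same Galois cohomology group.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let~$T$ be a torus and~$G$ a simply connected semisimple group over an
algebraically closed field of characteristic zero. By a theorem of
Magid~\cite{Ma78}, whose proof is topological, $T$ and $G\times T$ have
the same Brauer group. S.~Gille and Semenov~\cite{GiSe} have extended
this to an arbitrary field~$F$ and to a larger class of schemes. Their
main theorem says that the pull-back
$$
p_{T}^{\ast}\colon\;\nBr(T)\,\too\,\nH^{2}_{\et}(X\times_{F}T,\Gm)
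$$
between the $n$-torsion subgroups is bijective if~$n$ is invertible
in~$F$, the scheme~$T$ is a form of a torus, and~$X$ is a regular and
geometrically integral $F$-scheme of finite type which over the
separable closure~$F_{s}$ has trivial Picard group, only constant
units, and trivial unramified Milnor $K$-groups modulo~$n$ in
degrees~$1$ and~$2$.

\smallbreak

The proof in~\cite{GiSe} first treats a split torus. Homotopy
invariance and localization for Rost's cycle cohomology give, by
induction on the rank, the unramified Milnor $K$-groups of the torus
and of its product with~$X$. The Merkurjev--Suslin theorem and a
computation of the Brauer group of the torus in terms of cyclic
algebras carry this over to Brauer groups. The result is then descended
to~$F$ by a chase in a diagram which involves the Galois invariant
Brauer classes over~$F_{s}$ and their obstructions in degree three.

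\medbreak

We prove the same theorem, see Theorem~\ref{mainThm}, without computing
any of these groups. Instead of stopping at
$T_{s}=\Spec F_{s}[t_{1}^{\pm1},\ldots,t_{d}^{\pm1}]$ we go on to the
scheme~$T'$ obtained by adjoining $n$-th roots of the~$t_{i}$. This is
still a Galois cover of~$T$, say with group~$\Pi$, and by Tsen's
theorem and the assumptions on~$X$ every $n$-torsion class on
$X\times_{F}T$ vanishes on $X\times_{F}T'$. So no invariant class
remains to be descended, and we obtain at once
$$
\nH^{2}_{\et}(X\times_{F}T,\Gm)\,\simeq\,
\nH^{2}\big(\Pi,\OO(T')^{\times}\big)\, .
$$
The right hand side does not depend on~$X$, which is the theorem.

\smallbreak

The only deep result we need is the surjectivity part of the
Merkurjev--Suslin theorem. It is applied, in the same way as
in~\cite{GiSe} but only to the field~$F_{s}(X)$, to translate the
hypothesis on~$\MK{2}$ into one on the Brauer group of~$X_{s}$. It plays
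no role in the passage to the product.

\medbreak

That Kummer covers kill cohomology classes on a torus is a known idea.
P.~Gille and Pianzola~\cite[Prop.~3.4]{GiPi08} have shown that over an
algebraically closed field of characteristic zero the \'etale
cohomology of a torus with finite coefficients is that of its
fundamental group, and Demeio~\cite{De24} has used this to study Brauer
groups of non split tori. The description of the Brauer group of
$L[t^{\pm1}]$, $L$ a field, which underlies Lemma~\ref{powerLem} is
classical. Our contribution is to use the Kummer cover relative to~$X$
and to let it replace both the split case and the descent.

\smallbreak

Brauer groups of more general products have been studied by
Skorobogatov and Zarhin~\cite{SkZa14}, Gonz\'alez-Avil\'es~\cite{GA},
and Lv~\cite{Lv}. In particular, for a smooth variety~$X$ the induction
in~\cite{GiSe} can be replaced by the K\"unneth formula in degree two
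for non proper varieties, see Cao~\cite{Ca20}. This formula rests on
the base change theorems of \'etale cohomology, and it makes neither
the translation of the hypothesis nor the descent to~$F$ superfluous.
We use no K\"unneth formula and no base change or purity theorem.

\section{Preliminaries on Brauer groups and Galois covers}

\begin{para}
{\it Notation.}
We fix an integer $n\geq 2$, which is assumed to be invertible in all
fields and on all schemes below. The $n$-torsion subgroup of an abelian
group~$A$ is~${}_{n}A$. For a field~$F$ we write~$F_{s}$ for a separable
closure, $\Gamma_{F}$ for $\Gal(F_{s}/F)$, and $X_{s}$ for the base
change of an $F$-scheme~$X$ to~$F_{s}$.

\smallbreak

Given a scheme~$Z$, let $\OO(Z)$ be its ring of global functions and
$Z\times\Gm^{d}$ the split torus of rank~$d\geq 0$ over~$Z$. We
abbreviate $\Br'(Z):=\HM^{2}_{\et}(Z,\Gm)$.
\end{para}

\begin{para}
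\label{BrSubSect}
{\it Brauer groups.}
The group~$\Br(Z)$ of classes of Azumaya algebras is naturally a
subgroup of~$\Br'(Z)$, see~\cite[Chap.~IV, Thm.~2.5]{Mi80}, and for a
field the two coincide. We need two classical facts.
\begin{itemize}
\item[(a)]
If~$Z$ is regular, integral and noetherian with function field~$K$,
then $\Br'(Z)\too\Br(K)$ is injective,
see~\cite[Chap.~III, Expl.~2.22]{Mi80}.

\smallbreak

\item[(b)]
If~$k$ is a separably closed field, then $\nBr(k(t))=0$.
\end{itemize}
For~$k$ algebraically closed~(b) is Tsen's theorem,
see~\cite[Sect.~6.2]{GiSz06}. Otherwise $\khar k=p>0$, and by Tsen's
theorem every class in $\Br(k(t))$ is split by a finite purely
inseparable extension. Its order is then a power of~$p$, and so prime
to~$n$.
\end{para}

\begin{para}
\label{HSSubSect}
{\it Classes split by a Galois cover.}
Let~$Z$ be noetherian. By a Galois cover $Z'\too Z$ with profinite
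group~$\Pi$ we mean an inverse limit of finite \'etale Galois covers
whose groups have limit~$\Pi$. The Hochschild--Serre spectral
sequence~\cite[Chap.~III, Thm.~2.20 and Rem.~2.21]{Mi80} gives an exact
sequence
$$
(\Pic Z')^{\Pi}\to\HM^{2}(\Pi,\OO(Z')^{\times})\to
\Ker\big(\Br'(Z)\to\Br'(Z')\big)\to\HM^{1}(\Pi,\Pic Z')\, .
$$
Thus if $\Pic Z'=0$ we have
\begin{equation}
\label{HSEq}
\HM^{2}(\Pi,\OO(Z')^{\times})\,\xrightarrow{\;\simeq\;}\,
\Ker\big(\Br'(Z)\too\Br'(Z')\big)\, .
\end{equation}
This map is natural for $\Pi$-equivariant morphisms of covers.

\smallbreak

For affine~$Z$ the classes in~\eqref{HSEq} belong to~$\Br(Z)$. Indeed, a
continuous $2$-cocycle comes from a finite Galois cover, and its class
is, up to sign, that of the associated crossed product, which is an
Azumaya algebra, see~\cite[Appendix]{AuGo60}.
\end{para}

\begin{para}
\label{UnitsSubSect}
{\it Units and divisors.}
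Let~$Z$ be regular, integral and noetherian. Then
\begin{itemize}
\item[(a)]
the units on $Z\times\Gm^{d}$ are the monomials
$c\,t_{1}^{r_{1}}\cdots t_{d}^{r_{d}}$ with $c\in\OO(Z)^{\times}$, and

\smallbreak

\item[(b)]
$\Pic Z=0$ implies $\Pic(Z\times\Gm^{d})=0$.
\end{itemize}
The first assertion holds because $\OO(Z\times\Gm^{d})$ is the ring of
Laurent polynomials over the domain~$\OO(Z)$. For the second note that
the generic fibre of $Z\times\Gm^{d}\too Z$ is the spectrum of a
factorial ring. Hence every divisor is linearly equivalent to one whose
components do not dominate~$Z$. Such a component is the pull-back of a
prime divisor of~$Z$, and so is principal.
\end{para}

\begin{para}
\label{NormResSubSect}
{\it Symbols and residues.}
Let~$K$ be a field containing a primitive $n$-th root of unity. Sending
$\{a,b\}$ to the class of the symbol algebra~$(a,b)$ of degree~$n$
defines a homomorphism
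$$
R\colon\;\MK{2}(K)/n\,\too\,\nBr(K)\, ,
$$
which is surjective by Merkurjev and Suslin~\cite{MeSu82}.

\smallbreak

Let $V$ be a discrete valuation ring with quotient field~$K$ and
residue field~$\kappa$, where $n\in V^{\times}$. We have the tame symbol
$\delta_{V}\colon\MK{2}(K)/n\too\kappa^{\times}/\kappa^{\times n}$ and
the residue map
$\partial_{V}\colon\nBr(K)\too\kappa^{\times}/\kappa^{\times n}$. The
latter vanishes on the image of $\nBr'(\Spec V)$ and satisfies
$\partial_{V}\circ R=\pm\delta_{V}$, see~\cite[Sects.~1.4
and~3.6]{CTSk21} and~\cite[Sect.~7.5]{GiSz06}.

\smallbreak

If~$K$ is the function field of a regular and integral scheme~$Z$ of
finite type over a field, then $\HM^{0}(Z,\MK{2}/n)$ is by definition
the intersection of the kernels of the~$\delta_{V}$, where~$V$ runs
through the local rings of~$Z$ at points of codimension one. The group
$\HM^{0}(Z,\MK{1}/n)\subseteq K^{\times}/K^{\times n}$ is defined in the
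same way using the valuations modulo~$n$.
\end{para}

\section{On the Brauer group of the product of a form of a torus with a
regular scheme}

\noindent
We begin by rewriting the hypothesis on Milnor $K$-theory.

\begin{para}
\label{hypLem}
{\bfseries Lemma.}
{\it
Let~$Z$ be a regular and integral scheme of finite type over a
separably closed field. If $\HM^{0}(Z,\MK{2}/n)=0$, then $\nBr'(Z)=0$.
}
\end{para}

\begin{proof}
Let~$K$ be the function field of~$Z$ and $\alpha\in\nBr'(Z)$.
By~\ref{NormResSubSect} we have $\alpha_{K}=R(\xi)$ for some
$\xi\in\MK{2}(K)/n$, and
$\delta_{V}(\xi)=\pm\partial_{V}(\alpha_{K})=0$ for the local ring~$V$
of every point of codimension one. Hence
$\xi\in\HM^{0}(Z,\MK{2}/n)=0$. So $\alpha_{K}=0$, and $\alpha=0$
by~\ref{BrSubSect}\,(a).
\end{proof}

\begin{para}
\label{powerSubSect}
{\it The $n$-th power map.}
Let~$Z$ be a regular, integral and noetherian scheme. We consider the
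two $Z$-endomorphisms of $Z\times\Gm^{d}$ given by
$$
m(z,t_{1},\ldots,t_{d})=(z,t_{1}^{n},\ldots,t_{d}^{n})
\quad\mbox{and}\quad
e(z,t_{1},\ldots,t_{d})=(z,1,\ldots,1)\, .
$$
\end{para}

\begin{para}
\label{powerLem}
{\bfseries Lemma.}
{\it
We have $m^{\ast}=e^{\ast}$ on $\nBr'(Z\times\Gm^{d})$. In particular,
if $\nBr'(Z)=0$ then~$m^{\ast}$ is zero on this group.
}
\end{para}

\begin{proof}
The second assertion follows from the first since~$e$ factors
through~$Z$. Both~$m$ and~$e$ can be carried out one coordinate at a
time, and so, absorbing the other coordinates into~$Z$, we may assume
$d=1$. Let~$L$ be the function field of~$Z$. The restriction
$\Br'(Z\times\Gm)\too\Br'(\Spec L[t^{\pm1}])$ commutes with~$m^{\ast}$
and~$e^{\ast}$, and it is injective by~\ref{BrSubSect}\,(a). Hence we
may also assume $Z=\Spec L$.

\smallbreak

Let~$\alpha$ be an $n$-torsion class. By~\ref{BrSubSect}\,(a) and~(b) it
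vanishes over the principal ideal domain~$L_{s}[t^{\pm1}]$, and so
by~\eqref{HSEq} it lies in
$\HM^{2}(\Gamma_{L},L_{s}[t^{\pm1}]^{\times})$. Every unit $f=c\,t^{r}$
of~$L_{s}[t^{\pm1}]$ satisfies
$$
\frac{f(t^{n})}{f(1)}\,=\,\left(\frac{f(t)}{f(1)}\right)^{n} .
$$
In additive notation this says $m^{\ast}-e^{\ast}=n\,(\id-e^{\ast})$ on
the $\Gamma_{L}$-module of units, and therefore also on its cohomology.
As $n\alpha=0$ we get $m^{\ast}\alpha=e^{\ast}\alpha$.
\end{proof}

\begin{para}
\label{coverSubSect}
{\it The Kummer cover.}
Let~$F$ be a field and~$T$ an $F$-scheme, such that~$T_{s}$ is
isomorphic as an $F_{s}$-scheme to a torus of rank~$d\geq 0$. (The case
$d=0$ is $T=\Spec F$.) By descent $T=\Spec A$ is affine and of finite
type over~$F$. We choose coordinates
$F_{s}\otimes_{F}A=F_{s}[t_{1}^{\pm1},\ldots,t_{d}^{\pm1}]$ and define
$$
T'\,:=\,\Spec F_{s}[u_{1}^{\pm1},\ldots,u_{d}^{\pm1}]
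\,\too\,T_{s}\,\too\,T\, ,\qquad t_{i}=u_{i}^{n}\, .
$$
\end{para}

\begin{para}
\label{coverLem}
{\bfseries Lemma.}
{\it
The morphism $T'\too T$ is a Galois cover.
}
\end{para}

\begin{proof}
The~$t_{i}$ have only finitely many conjugates under~$\Gamma_{F}$. These
are units, and so of the form $c\,t_{1}^{r_{1}}\cdots t_{d}^{r_{d}}$
with $c\in F_{s}^{\times}$. Every sufficiently large finite Galois
extension $E\subseteq F_{s}$ of~$F$ therefore satisfies
$E\otimes_{F}A=E[t_{1}^{\pm1},\ldots,t_{d}^{\pm1}]$ and contains all
$n$-th roots of these constants~$c$. For such~$E$ the domain
$$
B_{E}\,:=\,E[u_{1}^{\pm1},\ldots,u_{d}^{\pm1}]\,=\,
(E\otimes_{F}A)[u_{1},\ldots,u_{d}]\big/
(u_{1}^{n}-t_{1},\ldots,u_{d}^{n}-t_{d})
$$
is finite \'etale of degree $n^{d}\,[E:F]$ over~$A$. If
$\sigma\in\Gal(E/F)$, then each $\sigma(t_{i})$ has~$n$ distinct $n$-th
roots in~$B_{E}$, and so $\sigma\otimes\id_{A}$ extends in~$n^{d}$ ways
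to an $A$-algebra endomorphism of~$B_{E}$. An endomorphism of a
connected finite \'etale cover is an automorphism. Hence
$\Spec B_{E}\too T$ has as many automorphisms as its degree, that is, it
is Galois. The scheme~$T'$ is the inverse limit of these covers.
\end{proof}

We can now prove the theorem of Gille and Semenov.

\begin{para}
\label{mainThm}
{\bfseries Theorem.}
{\it
Let~$n\geq 2$ be invertible in the field~$F$, and let~$T$ be
either~$\Spec F$ or an $F$-scheme which over~$F_{s}$ becomes isomorphic,
as a scheme, to a torus. Suppose that~$X$ is a regular and geometrically
integral $F$-scheme of finite type with
\begin{itemize}
\item[(i)]
$\Pic X_{s}=0$,

\smallbreak

\item[(ii)]
$\HM^{0}(X_{s},\MK{2}/n)=0$, and

\smallbreak

\item[(iii)]
$\OO(X_{s})^{\times}=F_{s}^{\times}$.
\end{itemize}
Then the projection $p_{T}\colon X\times_{F}T\too T$ induces an
isomorphism
$$
p_{T}^{\ast}\colon\;\nBr(T)\,\xrightarrow{\;\simeq\;}\,
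\nH^{2}_{\et}(X\times_{F}T,\Gm)\, .
$$
}
\end{para}

\begin{proof}
Let~$\Pi$ be the group of the Galois cover $T'\too T$. By base change
$Y':=X\times_{F}T'$ is a Galois cover of $Y:=X\times_{F}T$ with the same
group. It factors as
$$
Y'=X_{s}\times\Gm^{d}\,\xrightarrow{\;m\;}\,
X_{s}\times\Gm^{d}=Y_{s}\,\too\,Y\, .
$$
The scheme~$X_{s}$ is integral and of finite type over~$F_{s}$, and it
is regular because $F_{s}/F$ is separable. By~(ii) and
Lemma~\ref{hypLem} we have $\nBr'(X_{s})=0$, and so by
Lemma~\ref{powerLem} every element of~$\nBr'(Y)$ vanishes on~$Y'$.
Since $\Pic Y'=0$ by~(i) and~\ref{UnitsSubSect}\,(b), the
isomorphism~\eqref{HSEq} restricts to
$$
\nH^{2}(\Pi,\OO(Y')^{\times})\,\xrightarrow{\;\simeq\;}\,\nBr'(Y)\, .
$$
This applies in particular to $X=\Spec F$, where $Y=T$ is affine, and
then shows also $\nBr'(T)=\nBr(T)$, see~\ref{HSSubSect}. By naturality
we get a commutative square
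$$
\xymatrix{
{\nH^{2}(\Pi,\OO(T')^{\times})} \ar[r]^-{\simeq} \ar[d] &
   {\nBr(T)} \ar[d]^-{p_{T}^{\ast}}
\\
{\nH^{2}(\Pi,\OO(Y')^{\times})} \ar[r]^-{\simeq} &
   {\nBr'(Y)\rlap{\, .}}
}
$$
By~(iii) and~\ref{UnitsSubSect}\,(a) the units on~$Y'$, like those
on~$T'$, are the monomials $c\,u_{1}^{r_{1}}\cdots u_{d}^{r_{d}}$ with
$c\in F_{s}^{\times}$. Thus the pull-back
$\OO(T')^{\times}\too\OO(Y')^{\times}$ is an isomorphism of
$\Pi$-modules. The left vertical arrow is therefore bijective, and so
is~$p_{T}^{\ast}$.
\end{proof}

\begin{para}
{\bfseries Remarks.}
\begin{itemize}
\item[(i)]
In~\cite{GiSe} it is assumed in addition that
$\HM^{0}(X_{s},\MK{1}/n)=0$. We have not used this, and it is in fact a
consequence of conditions~(i) and~(iii). If the divisor of a rational
function~$f$ is~$nD$, then~$D$ is the divisor of some~$g$, and
$f/g^{n}$ lies in $F_{s}^{\times}=F_{s}^{\times n}$.

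\smallbreak

\item[(ii)]
Condition~(ii) has entered only through the equality $\nBr'(X_{s})=0$.
This equality is the assertion of the theorem for the base
field~$F_{s}$ and the trivial torus, so every proof has to establish
it. If one takes it as the hypothesis in place of~(ii),
then~\ref{NormResSubSect} and Lemma~\ref{hypLem} can be omitted, and
the argument involves no $K$-theory.
\end{itemize}
\end{para}

\end{document}
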